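\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ubd}{\overline{\dim}_B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Upper box dimension of generic H\"older level sets]{A short proof of the upper box dimension formula for generic H\"older level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buczolich and Maga proved that on a connected self-similar set of dimension $s>1$ with finitely many directions, almost every non-empty level set of the generic 1-H\"older-$\alpha$ function has upper box dimension $s-\alpha$. We give a short proof that uses neither slicing theorems nor piecewise affine functions. It works for all $0<\alpha\leq 1$ and for every connected self-similar set with more than one point, so the assumption on the directions can be dropped.
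\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One way to measure the thickness of a compact set is to ask how large the level sets of a generic function on it are. For continuous functions and Hausdorff dimension this was answered by Kirchheim \cite{Ki} on cubes, and by Balka, Buczolich and Elekes \cite{BBE} on compact metric spaces. Buczolich, Maga and V\'ertesy \cite{BMV1,BMV2,BMV3} took up the H\"older version of the problem, in which the metric of the domain plays a larger role. Box dimensions were considered in \cite{BM1}, with estimates for the Sierpi\'nski triangle.

Recently Buczolich and Maga \cite[Theorem~1.1]{BM2} found the exact generic upper box dimension on connected self-similar sets of dimension $s>1$ with \emph{finitely many directions}, meaning that the orthogonal parts of the defining similarities generate a finite group. Their lower bound starts from the slicing theorem of Wen and Xi \cite{WX}. They perturb a piecewise affine function three times to put its gradients and simplices in general position, compose it with a self-affine zigzag function, and add up the contributions of many hyperplane slices to a single level set.

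\subsection{The main result}

We prove the following statement, which contains their theorem.

\begin{theorem}\label{thm:main}
Let $F\subseteq\R^p$ be a connected self-similar set with more than one point, let $s=\dim_H F$, and let $0<\alpha\leq 1$. In the space of 1-H\"older-$\alpha$ functions $F\to\R$ there is a dense $G_\delta$ set $\mathcal G$ such that
\[
\ubd f^{-1}(r)=s-\alpha
\]
for every $f\in\mathcal G$ and Lebesgue almost every $r\in f(F)$.
\end{theorem}

The idea is to prescribe the function only on a Cantor subset of $F$, by an explicit digit expansion, and to extend it arbitrarily. If the prescribed values on a small copy of $F$ lie on both sides of $r$, then this copy meets the $r$-level set of every continuous extension, because it is connected. Thus the level sets never have to be described, and counting them from below amounts to counting digit strings. Sign changes also survive small perturbations, which makes the Baire category step immediate.

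Several ingredients have precedents. The upper bound is the argument of \cite[Lemma~3.9]{BM1}. The stability of levels on connected pieces underlies \cite[Lemma~3.7]{BM1} and \cite[Lemma~3.4]{BM2}, and rescaled versions of one model function are used on the Sierpi\'nski triangle in \cite[Section~4]{BM1}. Passing to disjoint copies is a standard device, as in \cite{Fa}. Mapping an ultrametric subset onto an interval and then extending the map is the method of Keleti, M\'ath\'e and Zindulka \cite{KMZ}; see also \cite{BDE} for large fibers. Our digit function is an analogue of the zigzag function $\phi_{n,m}$ of \cite{BM2}, built inside $F$ rather than on the line. This change is what removes the need for slices.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the notation, the upper bound and the digit function. In Section \ref{sec:generic} the lower bound is reduced to an approximation problem. Section \ref{sec:approx} provides the approximating functions, and Section \ref{sec:main} completes the proof. The endpoint $\alpha=1$, which the construction in \cite{BM2} does not reach, needs one additional lemma. A reader interested only in $\alpha<1$ may skip Lemma \ref{lem:infinite} and the last paragraph of Section \ref{sec:main}.

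\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $F$, $s$ and $\alpha$ are as in Theorem \ref{thm:main}. Thus $F$ is compact and $F=\bigcup_i\Psi_i(F)$ for finitely many contracting similarities $\Psi_i$, whose smallest ratio we denote by $\kappa$. No separation condition is assumed. Since $F$ is connected and not a point, $s\geq1$. After rescaling we may assume that $\diam F=1$.

A \emph{copy} is a set $S(F)$, where $S$ is a finite composition of the $\Psi_i$. It is a connected subset of $F$, and its diameter is the ratio of $S$. A family of sets or of points is \emph{$\delta$-separated} if any two of its members are at distance at least $\delta$. Recall that box dimensions can be computed either from covers by sets of diameter at most $\delta$ or from $\delta$-separated subsets.

A function is \emph{$c$-H\"older-$\alpha$} if $|f(x)-f(y)|\leq c|x-y|^\alpha$ on its domain. Such functions $F\to\R$ form a complete metric space $C_c^\alpha(F)$ under the supremum norm. A function on $F$ is \emph{smooth} if it is the restriction of a $C^\infty$ function on $\R^p$. Lebesgue measure on $\R$ is denoted by $\lambda$.

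\subsection{Standard tools}

We use two classical facts.
\begin{itemize}
\item The box dimension of any self-similar set exists and equals its Hausdorff dimension (Falconer \cite{Fa}).
\item A $c$-H\"older-$\alpha$ function $g:A\to\R$ on a non-empty set $A\subseteq\R^p$ has a $c$-H\"older-$\alpha$ extension to $\R^p$, namely $x\mapsto\inf_{y\in A}(g(y)+c|x-y|^\alpha)$ (McShane \cite{Mc}).
\end{itemize}
By extending, mollifying and multiplying by a constant $c<1$ close to $1$, we see that the smooth members of $\bigcup_{0<c<1}C_c^\alpha(F)$ are dense in $C_1^\alpha(F)$.

\begin{lemma}\label{lem:copies}
\textup{(a)} If $0<\delta<1$, then every $x\in F$ lies in a copy with diameter in $[\kappa\delta,\delta]$.

\textup{(b)} If $t<s$, then for all small enough $q>0$ there is a $q$-separated family of at least $q^{-t}$ copies, each of diameter at least $q$.
\end{lemma}

\begin{proof}
For (a), follow a nested sequence of copies $\Psi_{i_1}\circ\dots\circ\Psi_{i_j}(F)$ containing $x$ until the diameter is first at most $\delta$. For (b), since $\dim_BF=s$, there is a $3q/\kappa$-separated subset of $F$ with at least $q^{-t}$ points when $q$ is small. Apply (a) to each of these points with $\delta=q/\kappa$.
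\end{proof}

\subsection{The upper bound}

We include the proof of the following known estimate for completeness.

\begin{lemma}[{cf.\ \cite[Lemma~3.9]{BM1}}]\label{lem:upper}
If $f\in C_1^\alpha(F)$, then $\ubd f^{-1}(r)\leq s-\alpha$ for almost every $r\in f(F)$.
\end{lemma}

\begin{proof}
Let $t>s$. For each large $j$, write $F$ as a union of at most $2^{jt}$ compact sets of diameter at most $2^{-j}$, and let $N_j(r)$ be the number of them that meet $f^{-1}(r)$. The image of each set has measure at most $2^{-j\alpha}$, so $\int N_j\,d\lambda\leq 2^{j(t-\alpha)}$. Hence $\sum_j j^{-2}2^{-j(t-\alpha)}N_j$ is integrable. For almost every $r$ we therefore have $N_j(r)=O(j^22^{j(t-\alpha)})$, and so $\ubd f^{-1}(r)\leq t-\alpha$. Let $t$ decrease to $s$ along a sequence.
\end{proof}

\subsection{An auxiliary function}

If $s=\alpha$, then Lemma \ref{lem:upper} already proves the theorem. From now on we assume $s>\alpha$ and fix a number $d$ with
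\[
0<d<s-\alpha.
\]

\begin{lemma}\label{lem:digit}
There are $0<q<1$, integers $m\geq2$ and $n>q^{-d}$, a set $K\subseteq F$ and an $m$-H\"older-$\alpha$ function $h:K\to[0,1]$ with the following property. For every irrational $z\in(0,1)$ and every $j\geq1$, there is a $q^j$-separated family of $n^j$ copies $C$ such that $h-z$ takes both signs on each $C\cap K$.
\end{lemma}

\begin{proof}
Choose $t$ with $\alpha+d<t<s$, and put $m=\lceil q^{-\alpha}\rceil$ and $n=\lfloor q^{-d}\rfloor+1$. For small $q$ we have $mn\leq q^{-t}$. Lemma \ref{lem:copies}(b) then gives $q$-separated copies
\[
S_{a,b}(F),\qquad 0\leq a<m,\quad 1\leq b\leq n,
\]
where each $S_{a,b}$ has ratio at least $q$. A word $(a_1,b_1),\dots,(a_j,b_j)$ determines the copy $S_{a_1,b_1}\circ\dots\circ S_{a_j,b_j}(F)$. If two words first differ in position $i$, then their copies are at distance at least $q^{i-1}\cdot q=q^i$.

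An infinite word determines a point $y$, the intersection of the copies of its initial segments, and different words give different points. Let $K$ be the set of these points, and define
\[
h(y)=\sum_{i=1}^\infty a_im^{-i}.
\]
If the words of $y$ and $y'$ first differ in position $i$, then
\[
|h(y)-h(y')|\leq m^{1-i}\leq mq^{\alpha i}\leq m|y-y'|^\alpha.
\]

Given $z$, let $a_1,\dots,a_j$ be its first $j$ digits in base $m$. The $n^j$ choices of $b_1,\dots,b_j$ give a $q^j$-separated family of copies. Each of them contains a point of $K$ whose later $a$-digits are all $0$, where $h<z$, and a point whose later $a$-digits are all $m-1$, where $h>z$.
\end{proof}

\section{Generic box dimension of level sets}\label{sec:generic}

\begin{definition}
For $f\in C_1^\alpha(F)$ and $k\geq1$, let $G_k(f)$ be the set of $r\in\R$ with the following property: for some $0<\delta<1/k$ there is a $\delta$-separated family of at least $\delta^{-d}$ copies, on each of which $f-r$ takes both signs. Put $G(f)=\bigcap_kG_k(f)$.
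\end{definition}

Such a family is finite, so the condition $r\in G_k(f)$ is open in the pair $(f,r)$. As copies are connected, every member of the family meets $f^{-1}(r)$. Thus $G_1(f)\supseteq G_2(f)\supseteq\cdots$ are open subsets of $f(F)$, and
\begin{equation}\label{eq:good}
\ubd f^{-1}(r)\geq d\qquad\text{for every } r\in G(f).
\end{equation}

\begin{lemma}\label{lem:baire}
Suppose that for every $\eta>0$ the functions $g$ with $\lambda(g(F)\setminus G(g))<\eta$ are dense in $C_1^\alpha(F)$. Then $\lambda(f(F)\setminus G(f))=0$ for all $f$ in a dense $G_\delta$ subset of $C_1^\alpha(F)$.
\end{lemma}

\begin{proof}
If $f_i\to f$, then the lengths of the intervals $f_i(F)$ tend to that of $f(F)$, and $\lambda(G_k(f))\leq\liminf_i\lambda(G_k(f_i))$ by Fatou's lemma. Hence the set
\[
\mathcal U_k=\{f\in C_1^\alpha(F):\lambda(f(F))-\lambda(G_k(f))<1/k\}
\]
is open, and it is dense by assumption. By Baire's theorem, $\bigcap_k\mathcal U_k$ is a dense $G_\delta$ set. For $f$ in this set, the increasing sequence $\lambda(f(F)\setminus G_k(f))$ tends to $0$, so all its terms vanish.
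\end{proof}

\section{Approximating H\"older functions}\label{sec:approx}

The next lemma places a rescaled version of $h$ near each point of a separated set.

\begin{lemma}\label{lem:plant}
For every $0<c<1$ there is $\theta>0$ with the following property. Let $f\in C_c^\alpha(F)$, let $0<\rho<1$, and let $X\subseteq F$ be non-empty and $\rho$-separated. Then there is $g\in C_1^\alpha(F)$ such that $\|g-f\|_\infty\leq\rho^\alpha$ and $G(g)$ contains almost every $r$ with $\dist(r,f(X))<\theta\rho^\alpha$.
\end{lemma}

\begin{proof}
Take $q,m,n,K,h$ from Lemma \ref{lem:digit}. Define $\varepsilon$ and $\theta$ by
\[
\varepsilon^\alpha=\frac{1-c}{8},\qquad \theta=\frac{(\kappa\varepsilon)^\alpha}{2m}.
\]
For each $x\in X$ choose a copy $T_x(F)\ni x$ of diameter $\rho_x\in[\kappa\varepsilon\rho,\varepsilon\rho]$. Since $\varepsilon\leq1/8$, these copies are $\rho/2$-separated. On $A=\bigcup_{x\in X}T_x(K)$ define
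\[
g(T_x(y))=f(x)+\theta\rho^\alpha\,(2h(y)-1)\qquad(y\in K).
\]
Then
\begin{equation}\label{eq:close}
|g-f|\leq\theta\rho^\alpha+(\varepsilon\rho)^\alpha\leq\frac{1-c}{4}\,\rho^\alpha\qquad\text{on }A.
\end{equation}
On a single set $T_x(K)$, the H\"older constant of $g$ is at most $2\theta\rho^\alpha m\rho_x^{-\alpha}\leq1$. If $u$ and $v$ lie in different sets $T_x(K)$, then $|u-v|^\alpha\geq\rho^\alpha/2$, so \eqref{eq:close} gives
\[
|g(u)-g(v)|\leq c|u-v|^\alpha+\frac{1-c}{2}\,\rho^\alpha\leq|u-v|^\alpha.
\]
Thus $g$ is 1-H\"older-$\alpha$ on $A$. Extend it to a member of $C_1^\alpha(F)$, and replace the extension by $\max\{f-\rho^\alpha,\min\{g,f+\rho^\alpha\}\}$. This function is still 1-H\"older-$\alpha$, it is within $\rho^\alpha$ of $f$, and by \eqref{eq:close} its values on $A$ are unchanged.

Apart from countably many exceptions, every $r$ with $\dist(r,f(X))<\theta\rho^\alpha$ has the form $f(x)+\theta\rho^\alpha(2z-1)$ with $x\in X$ and $z\in(0,1)$ irrational. Applying $T_x$ to the family in Lemma \ref{lem:digit}, we get a $\rho_xq^j$-separated family of $n^j$ copies, on each of which $g-r$ takes both signs. Since $n>q^{-d}$, we have $n^j\geq(\rho_xq^j)^{-d}$ for all large $j$. Hence $r\in G(g)$.
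\end{proof}

The following lemma is needed only for $\alpha=1$. Its proof uses Lebesgue's density theorem and Sard's theorem \cite{Sa}, which says that the critical values of a $C^\infty$ function $\R^p\to\R$ form a null set.

\begin{lemma}\label{lem:infinite}
If $s>1$ and $f:F\to\R$ is smooth, then $f^{-1}(r)$ is infinite for almost every $r\in f(F)$.
\end{lemma}

\begin{proof}
Each $\Psi_i$ maps the affine hull of $F$ onto itself, so we may assume that this hull is $\R^p$. Then, by compactness of the unit sphere,
\[
\omega=\min_{|v|=1}\diam\{\langle v,y\rangle:y\in F\}>0.
\]
Fix an integer $M\geq1$, and let $A_M$ be the ($\sigma$-compact) set of values that $f$ takes at least $M$ times on $F$. By Lemma \ref{lem:copies}(b) with $1<t<s$, there are disjoint copies $F_1,\dots,F_N$ with $\omega\sum_i\diam F_i>4M$.

Let $r=f(x)$, $x\in F$, be a regular value of a fixed smooth extension of $f$, and put $v=\nabla f(x)\neq0$. Take copies $T(F)\ni x$ of diameter $\rho\to0$. On $T(F)$ we have $f(y)=r+\langle v,y-x\rangle+o(\rho)$. So for small $\rho$ the intervals $J_i=f(T(F_i))$ lie in $J=[r-2|v|\rho,\,r+2|v|\rho]$, and
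\[
\sum_i\lambda(J_i)\geq\omega|v|\rho\sum_i\diam F_i-o(\rho)\geq M\lambda(J).
\]
A point outside $A_M$ belongs to at most $M-1$ of the $J_i$. Therefore
\[
M\lambda(J)\leq(M-1)\lambda(J)+N\lambda(J\cap A_M),
\]
that is, $\lambda(J\cap A_M)\geq\lambda(J)/N$. Hence $r$ is not a density point of $\R\setminus A_M$. By the theorems of Sard and Lebesgue, almost every $r\in f(F)$ lies in $A_M$. Now intersect over $M$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Lemma \ref{lem:upper}. For the lower bound it suffices to check the hypothesis of Lemma \ref{lem:baire}. Indeed, that lemma and \eqref{eq:good} then give a dense $G_\delta$ set of functions for which almost every non-empty level set has upper box dimension at least $d$, and we intersect these sets over a sequence $d\uparrow s-\alpha$.

It is enough to approximate a smooth $f\in C_c^\alpha(F)$ with $0<c<1$. Let $\theta$ be as in Lemma \ref{lem:plant}. We will choose $\rho$-separated sets $X_\rho\subseteq F$ for which
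\[
E_\rho=\{r\in f(F):\dist(r,f(X_\rho))\geq\theta\rho^\alpha\}
\]
satisfies $\lambda(E_\rho)\to0$ as $\rho\to0$. The functions $g_\rho$ given by Lemma \ref{lem:plant} then converge to $f$. Since $g_\rho(F)$ lies within distance $\rho^\alpha$ of the interval $f(F)$, they satisfy
\[
\lambda(g_\rho(F)\setminus G(g_\rho))\leq2\rho^\alpha+\lambda(E_\rho)\to0,
\]
as required.

If $\alpha<1$, let $X_\rho$ be a maximal $\rho$-separated subset of $F$, and let $L$ be a Lipschitz constant of $f$. Every value of $f$ is within $L\rho$ of $f(X_\rho)$, and $L\rho<\theta\rho^\alpha$ for small $\rho$. So $E_\rho$ is empty for small $\rho$.

If $\alpha=1$, then $s>1$. Let $X_\rho\subseteq F$ be maximal subject to
\[
|x-x'|\geq\rho\quad\text{and}\quad|f(x)-f(x')|\geq\theta\rho\qquad\text{for distinct }x,x'\in X_\rho.
\]
Suppose that $r\in E_\rho$. By maximality, every point of $f^{-1}(r)$ is within $\rho$ of some $x\in X_\rho$. Such an $x$ satisfies $|f(x)-r|\leq\rho$, and at most $2/\theta+1$ points of $X_\rho$ do so. Hence $f^{-1}(r)$ is covered by at most $2/\theta+1$ balls of radius $\rho$. For a fixed infinite level set this is impossible once $\rho$ is small. By Lemma \ref{lem:infinite}, the indicator function of $E_\rho$ therefore tends to $0$ almost everywhere, and $\lambda(E_\rho)\to0$ by dominated convergence.
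\end{proof}

\section{Concluding remarks}

The proof relies on connectedness to turn sign changes into points of a level set. It therefore leaves open the question in \cite{BM2} about sets of dimension $s<1$. It also controls a generic level set only along a sequence of scales, so it gives no lower bound for the lower box or Hausdorff dimension. Finally, the case $\alpha=1$ depends on the density theorem, which suggests the following problem.

\begin{question}
Let $F$ be a connected self-similar set of dimension $s>1$. Does the generic 1-Lipschitz function $f$ on $F$ satisfy $\ubd f^{-1}(r)\geq s-1$ for \emph{every} $r\in(\min f,\max f)$?
\end{question}

\end{document}
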